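\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\textup{Re}}

\begin{document}

\title{Accesses to infinity and the worst-case speed of Newton's method}
\author{Claude}
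\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long Newton's method takes to find all roots of a complex polynomial. We give a set of $O(d\log^2 d)$ starting points which, for every polynomial of degree $d$ with roots in the unit disc, contains $d$ points that find all the roots with precision $\eps$ in a total of at most $(1+o(1))\,d^2\log(20/\eps)$ iterations. Multiple and clustered roots are allowed, and the leading constant is sharp. The previous worst-case bound was $O(d^4\log^2 d+d^3\log^2 d\,|\log\eps|)$. For random roots we obtain $O(d^2+d\log|\log\eps|)$ iterations. The proof shows that the modulus of the polynomial decays almost monotonically along orbits that enter through a suitable invariant access to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a complex polynomial of degree $d\ge2$. Its \emph{Newton map}
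\[
N(z)=z-\frac{p(z)}{p'(z)}
\]
generates a dynamical system on the Riemann sphere in which every root of $p$ is an attracting fixed point. The Fatou component containing a root is its \emph{immediate basin}. It is simply connected and unbounded \cite{przytycki}. The rest of the sphere may contain open sets of points that converge to no root, and McMullen \cite{mcmullen} showed that for $d\ge4$ no purely iterative algorithm avoids this. Two questions therefore arise, both part of Smale's programme on the efficiency of algorithms \cite{smale}: where should one start, and how long must one wait?

The first question is answered by the \emph{accesses to infinity} from the immediate basins. After work of Manning \cite{manning}, Hubbard, Schleicher and Sutherland \cite{hss} showed that every basin has an access which is not too narrow. They deduced that a fixed set of about $1.11\,d\log^2 d$ points finds all roots of all polynomials of degree $d$ with roots in the unit disc. A smaller probabilistic set was found in \cite{bls}. With this application as their motivation, Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk} developed a theory of accesses for meromorphic maps. It matches invariant accesses with boundary fixed points of the associated inner function, and rests on the fact that the map moves points of the corresponding geodesic ray by a bounded hyperbolic distance.

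The second question is harder, because an orbit may pass close to poles of $N$ and through many nested clusters of roots. The first bound for finding all roots, due to Schleicher \cite{sch02}, was exponential in $d$. He later proved \cite{sch23} that a fixed set of $O(d\log^2 d)$ points contains $d$ points whose orbits find all roots with precision $\eps$ in a total of
\begin{equation}\label{eq:old}
O(d^4\log^2 d+d^3\log^2 d\,|\log\eps|)
\end{equation}
iterations in the worst case (see also the account in \cite{bas}). For roots chosen independently and uniformly in the disc, Bilarev, Aspenberg and Schleicher \cite{bas} reduced this to
\begin{equation}\label{eq:oldrandom}
O(d^2\log^4 d+d\log|\log\eps|)
\end{equation}
with high probability. To our knowledge these are the best bounds available. The evident lower bound comes from $p(z)=z^d$, for which each orbit needs about $d\,|\log\eps|$ steps.

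In this paper we close the gap. We replace \eqref{eq:old} by $(1+o(1))\,d^2\log(20/\eps)$, so that, asymptotically and on average over the roots, no polynomial is slower than $z^d$. We also remove the factor $\log^4 d$ from \eqref{eq:oldrandom}.

Several ingredients come from the works above. The choice of an access by means of the holomorphic fixed point formula is taken from \cite{manning,hss}. Following orbits whose hyperbolic steps are $O(\log d)$, and charging steps against the area of the basin, are ideas of Schleicher \cite{sch23}. What is new is that almost no step is charged to area. An ordinary step divides $|p|$ by nearly $e$. The remaining steps are counted with a scale-invariant area, whose total mass is $O(d\log d)$ however the roots are clustered. Their number does not depend on the precision sought.

\section{Main Results}\label{sec:results}

Let $\PP_d$, $d\ge2$, be the set of monic polynomials of degree $d$ whose roots lie in the closed unit disc $\overline\D$. Every polynomial can be brought to this form by rescaling. The letters $C$ and $c$ denote positive absolute constants, and throughout the paper
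\[
\tau=1+\log(16d),\qquad 0<\eps\le1.
\]
We write $\varrho_U(\cdot,\cdot)$ for the hyperbolic distance, of curvature $-1$, in a simply connected domain $U$.

\begin{defn}[{\bf Controlled point}{}]
A point $z$ in the immediate basin $U$ of a root is \emph{controlled} if $\varrho_U(z,N(z))\le\tau$.
\end{defn}

By the Schwarz--Pick Lemma, the image of a controlled point is controlled.

\begin{defn}[{\bf Starting set}{}]
Let
\[
S_d=\Big\{z\in\tfrac{1}{16d\tau}(\Z+i\Z)\ \Big|\ 3-\tfrac2d\le|z|\le3+\tfrac2d\Big\}.
\]
\end{defn}

The set $S_d$ lies in $\{2\le|z|\le4\}$ and has $O(d\log^2 d)$ points. The following statement is a version of a result in \cite{sch23}. We give a short proof in Section~\ref{sec:accesses}.

\begin{prop}[{\bf Controlled starting points}{}]\label{prop:start}
If $p\in\PP_d$ has simple roots, then the immediate basin of each root contains a controlled point of $S_d$.
\end{prop}

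Our first result describes the behaviour of $|p|$ along controlled orbits.

\begin{thmA}
Let $p\in\PP_d$ have simple roots $\alpha_1,\dots,\alpha_d$, let $a_j$ be a controlled point in the immediate basin of $\alpha_j$, and let $1/d\le\eta\le1/2$. Then there are numbers $b_1,\dots,b_d\ge0$ with
\begin{equation}\label{eq:budget}
b_1+\dots+b_d\le C\eta^{-2}d\log^7 d,
\end{equation}
such that for every $j$ the orbit $z_n=N^n(a_j)$ has the following properties.
\begin{enumerate}[\rm (a)]
\item $|p(z_n)|\le e^{\,b_j-(1-\eta)(n-m)}\,|p(z_m)|$ for all $0\le m\le n$.
\item $|z_n-\alpha_j|\le4\big(e^{b_j}|p(z_n)|\big)^{1/d}$ for all $n\ge0$.
\end{enumerate}
\end{thmA}

The constants do not depend on the distances between the roots. This gives a rate of convergence valid for all polynomials.

\begin{thmB}
Let $p\in\PP_d$ have roots $\alpha_1,\dots,\alpha_d$, listed with multiplicity, and let $1/d\le\eta\le1/2$. Then there are points $a_1,\dots,a_d\in S_d$ and numbers $b_1,\dots,b_d\ge0$ satisfying \eqref{eq:budget} such that
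\[
|N^n(a_j)-\alpha_j|\le20\exp\Big(\frac{2b_j-(1-\eta)n}{d}\Big)\qquad\text{for all }j\text{ and all }n\ge0.
\]
\end{thmB}

As in \cite{bas,sch23}, we measure the total cost by following one orbit for each root.

\begin{defn}[{\bf Cost}{}]
For a root $\alpha$ of $p$, let $n(\alpha,\eps)$ be the least $n$ for which there is $a\in S_d$ with $N^m(a)\to\alpha$ and $|N^m(a)-\alpha|\le\eps$ for all $m\ge n$. Set
\[
T(p,\eps)=n(\alpha_1,\eps)+\dots+n(\alpha_d,\eps).
\]
\end{defn}

\begin{corC}
The following hold for every $p\in\PP_d$.
\begin{enumerate}[\rm (a)]
\item $T(p,\eps)\le(1+o(1))\,d^2\log(20/\eps)$, where $o(1)$ depends only on $d$ and tends to $0$ as $d\to\infty$.
\item $n(\alpha,\eps)\le2d\log(20/\eps)+Cd\log^7 d$ for every root $\alpha$.
\item Iterate every point of $S_d$ exactly $\lceil2d\log(40d/\eps)+Cd\log^7 d\rceil$ times, and keep the finite endpoints $z$ with $|N(z)-z|\le\eps/d$. The set obtained is within Hausdorff distance $\eps$ of the set of roots.
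\end{enumerate}
\end{corC}

\begin{rem*}
The leading constant in (a) cannot be lowered, see Example~\ref{ex:worst}. In (c) one need not know which starting points are the good ones. This deterministic procedure uses $O\big(d^2\log^2 d\,(|\log\eps|+\log^7 d)\big)$ Newton steps in all.
\end{rem*}

For simple roots the convergence eventually becomes quadratic. The time needed for this is governed by the discriminant, whose modulus is $|\Delta(p)|=\prod_j|p'(\alpha_j)|$.

\begin{thmD}
If $p\in\PP_d$ has simple roots, then
\[
T(p,\eps)\le C\Big(d^2+\log\frac1{|\Delta(p)|}\Big)+d\log_2\log_2\frac{32}{\eps}.
\]
\end{thmD}

\begin{corE}
Let the roots of $p$ be independent, with a common distribution $\mu$ on $\overline\D$ of finite energy $I(\mu)=-\iint\log|x-y|\,d\mu(x)\,d\mu(y)$. Then the expected value of $T(p,\eps)$ is at most
\[
C(1+I(\mu))\,d^2+d\log_2\log_2\frac{32}{\eps}.
\]
This applies in particular to the uniform distributions on the disc and on the circle.
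\end{corE}

\begin{rem*}
The terms $d^2$ and $\log(1/|\Delta(p)|)$ in Theorem~D are both necessary, see Examples~\ref{ex:all} and~\ref{ex:disc}. Bounds involving $\log(1/|p'(\alpha)|)$ are known for a different algorithm, the path-lifting method \cite{kms}.
\end{rem*}

Controlled orbits are also insensitive to rounding.

\begin{prop}[{\bf Stability}{}]\label{prop:stable}
Let $p\in\PP_d$ have simple roots, let $z_0$ be a controlled point in the immediate basin of $\alpha$, and suppose $|N^n(z_0)-\alpha|\le\eps$, where $n\ge1$. If $\tilde z_0=z_0$ and
\[
|\tilde z_{i+1}-N(\tilde z_i)|\le\frac{c\,\eps}{d^2n}\,|N(\tilde z_i)-\tilde z_i|\qquad\text{for }0\le i<n,
\]
then $|\tilde z_n-\alpha|\le22\eps$.
\end{prop}

\begin{rem*}
Our results count Newton steps, not bit operations. The exponent $7$ has not been optimized. We do not decide whether the term $d\log^7 d$ in Corollary~C(b) can be replaced by $O(d)$, nor whether a smaller starting set would suffice.
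\end{rem*}

Section~\ref{sec:prelim} collects the classical results we need. Proposition~\ref{prop:start} is proved in Section~\ref{sec:accesses}, Theorems~A and~B in Section~\ref{sec:proofs}, and the other statements in Section~\ref{sec:rest}. The examples in Section~\ref{sec:examples} provide the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{The hyperbolic metric}

Let $U\subsetneq\C$ be a simply connected domain and write $\delta(z)=\dist(z,\bd U)$. By the Schwarz Lemma and the Koebe Theorem, the hyperbolic density satisfies
\begin{equation}\label{eq:density}
\frac1{2\delta(z)}\le\varrho_U(z)\le\frac2{\delta(z)}.
\end{equation}
We denote by $\D(z,r)$ the open Euclidean disc with centre $z$ and radius $r$.

\begin{lem}\label{lem:hyp}
Let $z,z'\in U$.
\begin{enumerate}[\rm (a)]
\item If $|z-z'|\le\delta(z)/2$, then $\varrho_U(z,z')\le4|z-z'|/\delta(z)$. In particular, $\varrho_U(z,z')<1/2$ for $z'\in\D(z,\delta(z)/8)$.
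\item $|z-z'|\le\big(e^{2\varrho_U(z,z')}-1\big)\delta(z)$.
\item If $\varrho_U(z,z')\le\tau$ and $0<r\le|z-z'|$, then the geodesic segment from $z$ to $z'$ contains a point $x$ with $|x-z|\le r$ and $\delta(x)\ge r/(2\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), integrate the upper bound in \eqref{eq:density} along the straight segment. For (b), integrate the lower bound, noting that $\delta\le\delta(z)+t$ after Euclidean length $t$ along any curve from $z$. For (c), follow the geodesic until it first meets $\bd\D(z,r)$. This arc has Euclidean length at least $r$ and hyperbolic length at most $\tau$, so the lower bound in \eqref{eq:density} gives the point $x$.
\end{proof}

\subsection{Function theory}

The next three results can be found in \cite[Section~4.3]{pommerenke}, \cite[Section~5.5]{titchmarsh} and \cite[Sections~5.2--5.3]{ransford}, respectively.

\begin{thm}[{\bf Julia Lemma}{}]\label{thm:julia}
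Let $g$ be a finite Blaschke product and let $\zeta\in\bd\D$ be a fixed point of $g$ with multiplier $\lambda$. Then
\[
\frac{|\zeta-g(w)|^2}{1-|g(w)|^2}\le\lambda\,\frac{|\zeta-w|^2}{1-|w|^2}\qquad\text{for }w\in\D.
\]
\end{thm}

\begin{thm}[{\bf Borel--Carath\'eodory Theorem}{}]\label{thm:bc}
Let $F$ be holomorphic on $\D(z,r_0)$, with $F(z)=0$ and $\Re\,F\le M$. Then $|F(x)|\le2Mr/(r_0-r)$ for $|x-z|\le r<r_0$.
\end{thm}

\begin{thm}[{\bf Continua in lemniscates}{}]\label{thm:cap}
If $p$ is a monic polynomial of degree $d$ and $\Gamma\subset\C$ is a continuum, then $\diam\Gamma\le4\,(\max_\Gamma|p|)^{1/d}$.
\end{thm}

Indeed, $\{|p|\le M\}$ has logarithmic capacity $M^{1/d}$, and a continuum has capacity at least a quarter of its diameter.

\subsection{Newton maps and inner functions}

Let $p\in\PP_d$ have simple roots. Write $R$ for the set of roots and $Z$ for the set of zeroes of $pp'$, and set
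\[
\sigma(z)=\dist(z,R),\qquad\omega(z)=\dist(z,Z),\qquad H(z)=\frac{p'(z)}{p(z)}=\sum_{j=1}^d\frac1{z-\alpha_j}.
\]
Thus $\omega\le\sigma$ and
\begin{equation}\label{eq:step}
|N(z)-z|=\frac1{|H(z)|}\ge\frac{\sigma(z)}d.
\end{equation}
The map $N$ has degree $d$. Its fixed points are the roots, which are superattracting, and $\infty$, which is repelling. The zeroes of $p'$ are poles of $N$ and belong to the Julia set. Hence the immediate basin $U$ of a root $\alpha$ satisfies $U\cap Z=\{\alpha\}$.

Let $\varphi:\D\to U$ be a Riemann map with $\varphi(0)=\alpha$. The associated inner function $g=\varphi^{-1}\circ N\circ\varphi$ is a Blaschke product of some degree $k$, $2\le k\le d$, with $g(0)=g'(0)=0$. Therefore
\begin{equation}\label{eq:square}
|g(w)|\le|w|^2.
\end{equation}
We have $\varrho_\D(0,r)-\varrho_\D(0,r^2)=\log\big((1+r)^2/(1+r^2)\big)>1/2$ for $r\ge1/2$. It follows that
\begin{equation}\label{eq:descent}
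\varrho_U(\alpha,N(z))<\varrho_U(\alpha,z)-\tfrac12\qquad\text{whenever }|\varphi^{-1}(z)|\ge\tfrac12.
\end{equation}

We use the following case of \cite[Theorem~A(b)]{bfjk}.

\begin{thm}[{\bf Boundary fixed points and accesses}{}]\label{thm:access}
If $\zeta\in\bd\D$ is a fixed point of $g$, then $\varphi(r\zeta)\to\infty$ as $r\to1^-$, and this curve defines an invariant access from $U$ to infinity.
\end{thm}

In the general theorem the limit is either $\infty$ or a finite weakly repelling fixed point. A Newton map has no point of the second kind.

\section{Accesses and starting points: proof of Proposition~\ref{prop:start}}\label{sec:accesses}

We begin with a quantitative form of the bounded displacement property used in \cite{bfjk}.

\begin{lem}\label{lem:ray}
The map $g$ has a fixed point $\zeta\in\bd\D$ such that $\varrho_\D(r\zeta,g(r\zeta))\le\log(16d)$ for all $r\in[0,1)$.
\end{lem}

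\begin{proof}
As a rational map, $g$ has superattracting fixed points at $0$ and $\infty$, and $k-1$ fixed points on $\bd\D$ with real multipliers $\lambda_i>1$. The holomorphic fixed point formula \cite[Section~12]{milnor} gives $\sum_i1/(\lambda_i-1)=1$. Hence some fixed point $\zeta$ has multiplier $\lambda\le k\le d$.

Let $v=g(r\zeta)/\zeta$. Since $|v|\le r$, we have $|1-rv|\le|1-v|+(1-r)\le2|1-v|$. Put $x=|r-v|/|1-rv|$. By Theorem~\ref{thm:julia},
\[
1-x^2=\frac{(1-r^2)(1-|v|^2)}{|1-rv|^2}\ge\frac{1-r^2}{4}\cdot\frac{1+r}{\lambda(1-r)}\ge\frac1{4\lambda}.
\]
So $\varrho_\D(r,v)=\log\big((1+x)^2/(1-x^2)\big)\le\log(16\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:start}]
Take $\zeta$ from Lemma~\ref{lem:ray}. By Theorem~\ref{thm:access}, the curve $r\mapsto\varphi(r\zeta)$ joins $\alpha$ to $\infty$, so it contains a point $y$ with $|y|=3$. We have $\varrho_U(y,N(y))\le\tau-1$, and $|N(y)-y|\ge2/d$ by \eqref{eq:step}. Lemma~\ref{lem:hyp}(c) gives a point $x$ on the geodesic segment from $y$ to $N(y)$ with
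\[
|x-y|\le\frac1d,\qquad\delta(x)\ge\frac1{2d\tau}.
\]
By the Schwarz--Pick Lemma,
\[
\varrho_U(x,N(x))\le\varrho_U(x,N(y))+\varrho_U(y,x)=\varrho_U(y,N(y))\le\tau-1.
\]
The disc $\D(x,1/(16d\tau))$ contains a point $a$ of the lattice defining $S_d$. Since $|a-y|\le2/d$, we have $a\in S_d$. By Lemma~\ref{lem:hyp}(a), $\varrho_U(a,x)<1/2$. Hence $\varrho_U(a,N(a))\le\varrho_U(x,N(x))+2\varrho_U(a,x)\le\tau$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

Until the proof of Theorem~B, the polynomial $p$ has simple roots. Fix $\eta\in[1/d,1/2]$ and set
\[
A=\frac{32\tau}{\eta},\qquad\kappa=\frac\eta{10},\qquad Q=\frac{3de^{2\tau}}{\kappa}.
\]
Note that $Q\ge d$ and $\log Q\le C\tau$.

\begin{defn}\label{defn:ordinary}
Let $z\in\C\setminus Z$ and choose a root $\beta$ nearest to $z$. We call $z$ \emph{ordinary} if at least one of the following conditions holds.
\begin{enumerate}[\rm (i)]
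\item $|N(z)-z|\le\omega(z)/A$.
\item Every root $\alpha_j$ satisfies $|\alpha_j-\beta|\le\kappa\sigma(z)$ or $|\alpha_j-z|\ge d\sigma(z)/\kappa$.
\end{enumerate}
Otherwise we call $z$ \emph{exceptional}.
\end{defn}

In case (i) the step is short compared with the distance to $Z$. In case (ii) the point sees a single tight cluster of roots. We need three lemmas. The first says that ordinary steps make progress.

\begin{lem}\label{lem:ordinary}
If $z$ is ordinary, then $|p(N(z))|\le e^{-(1-\eta)}|p(z)|$.
\end{lem}

\begin{proof}
Suppose (i) holds, and write $\omega=\omega(z)$. On $\D(z,\omega/2)$ the function $H$ has no zeroes or poles, and $|H|\le2d/\omega$. Since $|H(z)|\ge A/\omega$, the branch of $F=\log(H/H(z))$ vanishing at $z$ satisfies $\Re\,F\le\log(2d)\le\tau$. By Theorem~\ref{thm:bc}, on the segment from $z$ to $N(z)$ we have
\[
|F|\le\frac{2\tau\,\omega/A}{\omega/4}=\frac\eta4,\qquad\text{so}\qquad\Big|\frac H{H(z)}-1\Big|\le\eta.
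\]
Integrating $H=p'/p$ along this segment gives
\[
\log\Big|\frac{p(N(z))}{p(z)}\Big|=-\Re\int_0^1\frac{H(z-t/H(z))}{H(z)}\,dt\le-(1-\eta).
\]

Suppose now that (ii) holds. Put $v_j=(z-\beta)/(z-\alpha_j)$ and $V=\sum_jv_j=(z-\beta)H(z)$. Then
\[
\frac{p(N(z))}{p(z)}=\prod_{j=1}^d\Big(1-\frac{v_j}V\Big).
\]
Let $m\ge1$ be the number of roots with $|\alpha_j-\beta|\le\kappa\sigma(z)$. For these roots $|v_j-1|\le\kappa$, and for the others $|v_j|\le\kappa/d$. Thus $|V-m|\le2m\kappa$. For a root of the first kind it follows that $|mv_j/V-1|\le3\kappa/(1-2\kappa)\le4\kappa$, and so
\[
\Big|1-\frac{v_j}V\Big|\le1-\frac{1-4\kappa}m\le e^{-(1-4\kappa)/m}.
\]
The sum of $|v_j/V|$ over the other roots is at most $2\kappa$. Hence the product has modulus at most $e^{-1+6\kappa}\le e^{-(1-\eta)}$.
\end{proof}

The second lemma limits the loss in any single step of a controlled orbit.

\begin{lem}\label{lem:bloch}
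For every root $\alpha$ we have $|p(\varphi(w))|=|w|\,e^{h(w)}$, where $h$ is harmonic in $\D$ and
\[
|h(w)-h(w')|\le23\,\varrho_\D(w,w')\qquad\text{for }w,w'\in\D.
\]
\end{lem}

\begin{proof}
The function $\Phi(w)=p(\varphi(w))/w$ is holomorphic and has no zeroes in $\D$. Put $h=\log|\Phi|$. We have
\[
\frac{\Phi'(w)}{\Phi(w)}=H(\varphi(w))\,\varphi'(w)-\frac1w.
\]
Let $|w|\ge1/2$ and $z=\varphi(w)$. By \eqref{eq:descent}, $\varrho_U(z,N(z))>1/2$. Lemma~\ref{lem:hyp}(a) then gives $|N(z)-z|\ge\delta(z)/8$, that is, $|H(z)|\le8/\delta(z)$. By \eqref{eq:density}, $(1-|w|^2)|\varphi'(w)|\le4\delta(z)$. Therefore $(1-|w|^2)|\Phi'/\Phi|\le34$ for $|w|\ge1/2$. By the maximum principle, $|\Phi'/\Phi|\le46$ for $|w|\le1/2$. So $|\nabla h|\le46/(1-|w|^2)$ throughout $\D$, which is the assertion.
\end{proof}

The third lemma concerns the region where exceptional steps of controlled orbits take place. Let $E$ be the set of points $x\in\C\setminus Z$ such that $\omega(x)\ge\sigma(x)/Q$ and there are roots $\beta,\beta'$ with
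\[
|x-\beta|\le3\sigma(x),\qquad\sigma(x)/Q\le|\beta-\beta'|\le Q\sigma(x).
\]

\begin{lem}[{\bf Area Lemma}{}]\label{lem:area}
With respect to planar Lebesgue measure,
\[
\int_E\frac1{\omega^2}\le Cd\log Q.
\]
\end{lem}

\begin{proof}
First consider the points $x\in E$ with $\omega(x)<\sigma(x)/2$. A point $y\in Z$ nearest to such an $x$ is a zero of $p'$, and $\sigma(x)/2\le\sigma(y)\le3\sigma(x)/2$. Hence
\[
\frac{2\sigma(y)}{3Q}\le|x-y|=\omega(x)\le\sigma(y).
\]
The integral of $|x-y|^{-2}$ over this annulus is $2\pi\log(3Q/2)$, and there are at most $d-1$ points $y$. So this part of $E$ contributes at most $Cd\log Q$.

On the rest of $E$ we have $\omega^{-2}\le4\sigma^{-2}$, so it suffices to estimate $\int_E\sigma^{-2}$. For $i\in\Z$ put $r=2^i$ and $E_i=\{x\in E\mid r\le\sigma(x)<2r\}$. Consider the roots $\beta$ for which some root $\beta'$ satisfies
\begin{equation}\label{eq:companion}
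r/Q\le|\beta-\beta'|\le2Qr.
\end{equation}
Among them choose a maximal subset $R_i$ whose points are at mutual distance at least $r$. The discs $\D(\beta,7r)$, $\beta\in R_i$, cover $E_i$. Therefore
\begin{equation}\label{eq:layer}
\int_{E_i}\frac1{\sigma^2}\le49\pi\,\#R_i.
\end{equation}

For $t>0$, join two roots by an edge if their distance is at most $t$. Let $\nu(t)$ be the number of components of the resulting graph. The function $\nu$ is non-increasing and takes values between $1$ and $d$. For $t=r/Q^2$ every component has diameter at most $(d-1)r/Q^2<r/Q$. So the points of $R_i$ lie in different components, and none of them lies in the same component as its companion $\beta'$ from \eqref{eq:companion}. For $t=2Qr$ each of these $\#R_i$ components has merged with some other component. With $\ell=\lceil\log_2Q\rceil$ we conclude that
\[
\tfrac12\,\#R_i\le\nu(r/Q^2)-\nu(2Qr)\le\nu(2^{i-2\ell})-\nu(2^{i+\ell+1}).
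\]
The sum of the right-hand side over $i\in\Z$ telescopes to $(3\ell+1)(d-1)$. Together with \eqref{eq:layer}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \rm A]
Fix $j$, write $\alpha=\alpha_j$, and let $U$ be its immediate basin. All points $z_n=N^n(a_j)$ are controlled. Put $w_n=\varphi^{-1}(z_n)$, and let $n_*$ be the first index with $|w_{n_*}|<1/2$, which exists by \eqref{eq:square}. For $n<n_*$ we have $z_n\notin Z$. Let $k_j$ be the number of indices $n<n_*$ for which $z_n$ is exceptional. We first show that
\begin{equation}\label{eq:count}
k_1+\dots+k_d\le C\eta^{-2}d\tau^6.
\end{equation}

Let $z=z_n$ be exceptional, with $n<n_*$, and write $\sigma=\sigma(z)$, $\omega=\omega(z)$. We claim that
\begin{equation}\label{eq:inE}
\D(z,\omega/2)\subset E.
\end{equation}
If $\omega<\sigma$, then a point of $Z$ nearest to $z$ is a zero of $p'$. It lies outside $U$, so $\delta(z)\le\omega$. By \eqref{eq:step} and Lemma~\ref{lem:hyp}(b),
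\[
\sigma/d\le|N(z)-z|\le e^{2\tau}\omega.
\]
Thus $\omega\ge\sigma/(de^{2\tau})$, and this inequality also holds when $\omega=\sigma$. Since condition (ii) of Definition~\ref{defn:ordinary} fails, there are roots $\beta,\beta'$ with $|z-\beta|=\sigma$ and $\kappa\sigma<|\beta-\beta'|\le2d\sigma/\kappa$. For $x\in\D(z,\omega/2)$ we have $\sigma/2\le\sigma(x)\le3\sigma/2$ and $\omega/2\le\omega(x)\le3\omega/2$. Hence
\[
\omega(x)\ge\frac{\sigma(x)}{3de^{2\tau}},\qquad|x-\beta|\le3\sigma(x),\qquad\frac{2\kappa}3\,\sigma(x)\le|\beta-\beta'|\le\frac{4d}\kappa\,\sigma(x).
\]
By the choice of $Q$, this proves \eqref{eq:inE}.

Since condition (i) also fails, $|N(z)-z|>\omega/A$. Lemma~\ref{lem:hyp}(c) gives a point $x_n$ on the geodesic segment from $z_n$ to $z_{n+1}$ with $|x_n-z|\le\omega/A$ and $\delta(x_n)\ge\omega/(2A\tau)$. Consider the disc
\[
D_n=\D\Big(x_n,\frac{\omega}{16A\tau}\Big).
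\]
It is contained in $\D(x_n,\delta(x_n)/8)\subset U$ and in $\D(z,\omega/2)\subset E$. The function $\omega(\cdot)$ is at most $3\omega(z)/2$ on $D_n$, so
\begin{equation}\label{eq:charge}
\int_{D_n}\frac1{\omega(\cdot)^2}\ge\frac{c}{A^2\tau^2}\ge\frac{c\,\eta^2}{\tau^4}.
\end{equation}

If $y\in D_n$, then $\varrho_U(y,z_n)\le\tau+1/2$ by Lemma~\ref{lem:hyp}(a), and hence
\[
|\varrho_U(\alpha,z_n)-\varrho_U(\alpha,y)|\le\tau+\tfrac12.
\]
By \eqref{eq:descent}, for a given $y$ this can happen for at most $4\tau+3$ indices $n<n_*$. Discs associated with different roots lie in different basins. Thus no point belongs to more than $4\tau+3$ of the discs constructed for all the roots together. Summing \eqref{eq:charge} and applying Lemma~\ref{lem:area}, we get
\[
\frac{c\,\eta^2}{\tau^4}\,(k_1+\dots+k_d)\le(4\tau+3)\,Cd\log Q\le Cd\tau^2,
\]
which is \eqref{eq:count}.

We now prove (a). For an ordinary point $z_i$ we use Lemma~\ref{lem:ordinary}. For an exceptional point, Lemma~\ref{lem:bloch} and the inequality $|w_{i+1}|\le|w_i|$ give $|p(z_{i+1})|\le e^{23\tau}|p(z_i)|$. Hence for $m\le n\le n_*$,
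\[
|p(z_n)|\le e^{(23\tau+1)k_j-(1-\eta)(n-m)}\,|p(z_m)|.
\]
For $n_*\le m\le n$, the points $w_m,w_n$ lie in $\D(0,1/2)$, where $h$ has bounded oscillation. By \eqref{eq:square}, $|w_n|\le2^{1-2^{n-m}}|w_m|$. So in this range $|p(z_n)|\le e^{C-(n-m)}|p(z_m)|$. Combining the two estimates, we obtain (a) with $b_j$ replaced by $b_j'=(23\tau+1)k_j+C$.

To prove (b), let $\Gamma$ be the union of $\{\alpha\}$ and the geodesic segments from $z_i$ to $z_{i+1}$, $i\ge n$. This is a continuum containing $z_n$ and $\alpha$. Discs centred at $0$ are hyperbolically convex, so $|\varphi^{-1}|\le|w_i|$ on the $i$-th segment. By Lemma~\ref{lem:bloch} and (a), on this segment
\[
|p|\le e^{23\tau}|p(z_i)|\le e^{23\tau+b_j'}|p(z_n)|.
\]
Theorem~\ref{thm:cap} now gives (b) with $b_j=b_j'+23\tau$. Statement (a) holds with this $b_j$ too. Finally, \eqref{eq:budget} follows from \eqref{eq:count}, because $\tau\le C\log d$.
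\end{proof}

\begin{proof}[Proof of Theorem \rm B]
Suppose first that the roots are simple. Take controlled points $a_j\in S_d$ from Proposition~\ref{prop:start}. Since $|a_j|\le4$, we have $|p(a_j)|\le5^d$. Substituting Theorem~A(a) with $m=0$ into Theorem~A(b) gives the required estimate.

In general, approximate $p$ by polynomials $p_l\in\PP_d$ with simple roots $\alpha_{j,l}\to\alpha_j$, and denote their Newton maps by $N_l$. After passing to a subsequence, we may assume that the starting points $a_j\in S_d$ do not depend on $l$, and that the numbers $b_{j,l}$ converge to limits $b_j$. These limits satisfy \eqref{eq:budget}.

Fix $j$ and put $z_n=N^n(a_j)$, $z_{n,l}=N_l^n(a_j)$. By induction, $z_{n,l}\to z_n$ as $l\to\infty$, provided $p'$ does not vanish at $z_0,\dots,z_{n-1}$. For all such $n$ the estimate passes to the limit.

Suppose that $n$ is the first index with $p'(z_n)=0$. If $p(z_n)\ne0$, then $z_{n+1,l}\to\infty$, contrary to the estimate for $p_l$. So $p(z_n)=0$ and $p_l(z_{n,l})\to0$. Theorem~A(b), applied to $p_l$, now shows that $z_n=\alpha_j$. The orbit stays at $\alpha_j$ from then on, and the estimate holds trivially for all later times.
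\end{proof}

\section{Proof of Theorem D and remaining results}\label{sec:rest}

\begin{proof}[Proof of Corollary \rm C]
By Theorem~B,
\[
n(\alpha_j,\eps)\le1+\frac{d\log(20/\eps)+2b_j}{1-\eta}.
\]
Taking $\eta=1/2$ gives (b). Taking $\eta=\min(1/2,d^{-1/4})$ and summing over $j$ gives
\[
T(p,\eps)\le d+\frac{d^2\log(20/\eps)+Cd^{3/2}\log^7 d}{1-\eta},
\]
which proves (a).

For (c), note that $\dist(z,\{\alpha_1,\dots,\alpha_d\})\le d\,|N(z)-z|$ for every $z\in\C$, whether or not the roots are simple. So every point which is kept lies within $\eps$ of a root. Conversely, apply (b) with $\eps/(2d)$ in place of $\eps$. For each root $\alpha$ it gives an endpoint $z$ such that both $z$ and $N(z)$ are within $\eps/(2d)$ of $\alpha$. This endpoint is kept.
\end{proof}

\begin{proof}[Proof of Theorem \rm D]
Take controlled points $a_j\in S_d$, and apply Theorem~A with $\eta=1/2$. Fix a root $\alpha=\alpha_j$ and keep the notation $z_n$, $w_n$, $n_*$ from the proof of that theorem. Put
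\[
\Lambda_j=\log\frac{2^d}{|p'(\alpha)|}.
\]
This number is positive, since $|p'(\alpha)|\le2^{d-1}$.

Let $s$ be the distance from $\alpha$ to the nearest other root. Then $|p'(\alpha)|\le2^{d-2}s$. For $0<|z-\alpha|\le s/(4d)$ we have $(z-\alpha)H(z)=1+u$ with $|u|\le1/4$. Therefore
\[
|N(z)-\alpha|=\Big|\frac u{1+u}\Big|\,|z-\alpha|\le\frac{|z-\alpha|}3.
\]
It follows that $s/(4d)\le\delta(\alpha)\le s\le2$, and by \eqref{eq:density},
\[
\frac s{4d}\le|\varphi'(0)|\le8.
\]
In particular, the function $h$ from Lemma~\ref{lem:bloch} satisfies
\[
h(0)=\log|p'(\alpha)\varphi'(0)|\ge-2\Lambda_j-Cd.
\]

Suppose $n_*\ge1$. Then $|w_{n_*-1}|\ge1/2$ and $\varrho_\D(0,w_{n_*-1})\le\tau+\log3$. By Lemma~\ref{lem:bloch},
\[
\log|p(z_{n_*-1})|\ge h(0)-C\tau\ge-2\Lambda_j-Cd.
\]
On the other hand, Theorem~A(a) gives $\log|p(z_{n_*-1})|\le b_j-(n_*-1)/2+d\log5$. Hence
\[
n_*\le C(d+\Lambda_j+b_j),
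\]
and this also holds if $n_*=0$.

For $i\ge0$ we have $|w_{n_*+i}|\le2^{-2^i}$ by \eqref{eq:square}. The Koebe growth estimate $|\varphi(w)-\alpha|\le|\varphi'(0)|\,|w|/(1-|w|)^2$ gives $|z_{n_*+i}-\alpha|\le32\cdot2^{-2^i}$. Consequently,
\[
n(\alpha_j,\eps)\le C(d+\Lambda_j+b_j)+\log_2\log_2\frac{32}\eps.
\]
It remains to sum over $j$. We have $\sum_jb_j\le Cd\log^7 d\le Cd^2$ and
\[
\sum_j\Lambda_j=d^2\log2+\log\frac1{|\Delta(p)|}>0.
\]
The last inequality shows that $d^2+\log(1/|\Delta(p)|)\ge(1-\log2)\,d^2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \rm E]
A measure of finite energy has no atoms, so the roots are almost surely simple. Since $|\Delta(p)|=\prod_{i\ne j}|\alpha_i-\alpha_j|$, the expected value of $\log(1/|\Delta(p)|)$ equals $d(d-1)I(\mu)$. Moreover, $I(\mu)\ge0$ because $\overline\D$ has capacity $1$. Now apply Theorem~D.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:stable}]
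Let $U$ be the immediate basin of $\alpha$ and $z_i=N^i(z_0)$. We show by induction that $\tilde z_i\in U$ and $\varrho_U(\tilde z_i,z_i)\le\eps i/n$. Assume this for some $i<n$. Then $\varrho_U(\tilde z_i,N(\tilde z_i))\le\tau+2$, so by Lemma~\ref{lem:hyp}(b),
\[
|N(\tilde z_i)-\tilde z_i|\le e^{2\tau+4}\,\delta(N(\tilde z_i))=256e^6d^2\,\delta(N(\tilde z_i)).
\]
With $c=(1024e^6)^{-1}$, the hypothesis gives $|\tilde z_{i+1}-N(\tilde z_i)|\le\frac{\eps}{4n}\,\delta(N(\tilde z_i))$. Hence $\tilde z_{i+1}\in U$, and $\varrho_U(\tilde z_{i+1},N(\tilde z_i))\le\eps/n$ by Lemma~\ref{lem:hyp}(a). Since $\varrho_U(N(\tilde z_i),z_{i+1})\le\varrho_U(\tilde z_i,z_i)$, the induction is complete.

The other roots lie outside $U$, so $\delta(z_n)\le3$. By Lemma~\ref{lem:hyp}(b), $|\tilde z_n-z_n|\le3(e^{2\eps}-1)\le21\eps$.
\end{proof}

\section{Examples}\label{sec:examples}

The examples below show that our bounds cannot be improved for starting points with $|z|\ge2$. They all follow from one standard estimate.

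\begin{lem}\label{lem:lower}
Suppose the roots of $p$ lie in $\{|z|\le r\}$, where $0\le r\le1$. If $|a|\ge2$ and $N^n(a)$ is within $\eps$ of a root, then
\[
n\ge(d-1)\log\frac{2+r}{2r+\eps}.
\]
\end{lem}

\begin{proof}
For $|z|>r$ the set $\{1/(z-\xi)\mid|\xi|\le r\}$ is convex. Hence $p'(z)/p(z)=d/(z-\xi)$ for some $|\xi|\le r$, and so
\[
|N(z)|+r\ge\Big(1-\frac1d\Big)(|z|+r)\ge e^{-1/(d-1)}(|z|+r).
\]
Apply this inequality until the orbit first enters $\{|z|\le r+\eps\}$.
\end{proof}

\begin{ex}\label{ex:worst}
Let $p(z)=z^d-r^d$ with $0\le r\le\eps/2$. By Lemma~\ref{lem:lower},
\[
T(p,\eps)\ge d(d-1)\log\frac1\eps.
\]
Together with Corollary~C(a), this shows that
\[
\frac{\sup_{p\in\PP_d}T(p,\eps)}{d^2\log(1/\eps)}\to1\qquad\text{as }d\to\infty\text{ and }\eps\to0.
\]
The same holds if the supremum is restricted to polynomials with simple roots.
\end{ex}

\begin{ex}\label{ex:all}
Let $p\in\PP_d$ be arbitrary and $\eps\le1/2$. Lemma~\ref{lem:lower} with $r=1$ gives $T(p,\eps)\ge d(d-1)\log(6/5)$. Thus, for fixed $\eps\le1/2$, the expected cost in Corollary~E is of order exactly $d^2$.
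\end{ex}

\begin{ex}\label{ex:disc}
Let $p(z)=z^d-r^d$ with $0<r\le1/2$, and let $\eps\le r/2$. Then $|\Delta(p)|=d^dr^{d(d-1)}$, so $\log(1/|\Delta(p)|)\le d(d-1)\log(1/r)$. By Lemma~\ref{lem:lower},
\[
T(p,\eps)\ge d(d-1)\log\frac4{5r}\ge c\Big(d^2+\log\frac1{|\Delta(p)|}\Big).
\]
For these polynomials the first term in Theorem~D is attained up to a constant factor.
\end{ex}

\end{document}
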